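\documentclass[aps,twocolumn,pra,tightenlines]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Optimal entanglement of two mechanical mirrors by one photon\\ in a lossy two-cavity optomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to an additive constant, how much entanglement one photon can create between the mirrors of two coupled, lossy optomechanical cavities. Let $\Lambda$ be the ratio of the single-photon coupling to the cavity decay rate, and let $\bar n$ be the initial thermal occupation of the mirrors. Pulsing the photon hopping yields $\log_2[\Lambda^2/(2\bar n+1)]-2\log_2\log_2\Lambda-O(1)$ distillable ebits, without any measurement or rotating-wave approximation. A single photon is therefore not limited to one ebit. For $2\bar n+1\le\sqrt\Lambda$, we prove that no control of the hopping and the detuning does better. The double logarithm is the price of leaving the lost photon unobserved, and it disappears when the time and place of the loss are recorded.
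\end{abstract}

\maketitle

Entanglement~\cite{Horodecki2009} is the resource behind much of quantum information processing, and entangled states of massive objects test quantum mechanics on scales where it is seldom probed. Cavity optomechanics~\cite{Aspelmeyer2014} and quantum acoustics have brought such states within reach, and several experiments have now entangled pairs of mechanical resonators~\cite{Riedinger2018,Ockeloen2018,Chou2024}. This progress raises a quantitative problem, namely how much mechanical entanglement a given optical resource can supply.

Optomechanical proposals fall into two groups, according to the light that they use. In the first group the cavities are driven, so that many photons are available~\cite{Mancini2002,Borkje2011,Xu2013,Macri2016,Kanari2021,Das2026}. In the second, the whole optical resource is one photon. Proposals of this kind produce NOON states~\cite{Ren2013}, entangled cat states~\cite{Akram2013,Ge2015}, or superpositions of zero and one phonon~\cite{Liao2014}, after a detection of the light. All these states have Schmidt rank two and hold at most one ebit. In other bosonic systems, more than one ebit can be obtained with a stream of mediators~\cite{Paternostro2007} or with a Kerr medium~\cite{vanEnk2003}.

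Our starting point is the work of Liao, Wu, and Nori~\cite{Liao2014}, in which one photon hops between two optomechanical cavities. For ground-state mirrors and negligible loss, they found an average concurrence of up to $1/2$. Here we ask for the largest entanglement that the same system can deliver when the hopping may vary in time, the photon decays, and the mirrors start in thermal states. We answer with an explicit pulse sequence and a matching upper bound. The sequence combines two known ideas: resonant modulation enlarges the displacement caused by a photon or a qubit~\cite{Tian2005,Liao2015,LiaoTian2016}, and conditional displacements of doubling length generate grid states~\cite{Travaglione2002,Hastrup2021,Brenner2024}. To our knowledge, the resulting entanglement law and the proof of its optimality are new.

The system is that of Ref.~\cite{Liao2014}, with two identical cavities $a_j$ and two identical mirrors $b_j$. In a frame rotating at the mean cavity frequency, and with $\hbar=1$,
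\begin{align}
H(t)={}&\sum_{j=1,2}\left[\omega_M b_j^\dagger b_j-g_0a_j^\dagger a_j(b_j^\dagger+b_j)\right]\notag\\
&-\xi(t)(a_1^\dagger a_2+a_2^\dagger a_1)+\Delta(t)(a_1^\dagger a_1-a_2^\dagger a_2).
\label{H}
\end{align}
The hopping $\xi$ and the detuning $\Delta$ are arbitrary bounded, piecewise continuous functions. Each cavity loses photons at the rate $\kappa$, and mechanical damping is neglected. We assume $\omega_M\ge g_0$, which includes the regime of Ref.~\cite{Liao2014}. At $t=0$ one photon is in the first cavity, and each mirror is in the thermal state $\tau$ with mean phonon number $\bar n$. A protocol may either wait for the photon to decay ($T=\infty$), or end at a time $T$ with any measurement of the cavity fields that absorbs the photon.

Let $\mathcal E$ be the supremum, over all protocols, of the distillable entanglement of the final state of the mirrors. The outcome of the final measurement is public, but the light lost at the rate $\kappa$ is not observed, and no run is discarded. Let $\mathcal E_{\rm obs}$ be the same quantity when the time of a loss and the cavity in which it occurs are also announced. With logarithms in base two, we define
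\begin{equation}
\Lambda=g_0/\kappa,\qquad \nu=2\bar n+1,\qquad L=\log(\Lambda^2/\nu).
\end{equation}
We will prove that
\begin{subequations}
\begin{align}
\mathcal E&\ge L-2\log L-25 &&(L\ge1),\label{lower}\\
\mathcal E&\le L-2\log\log(\Lambda/\nu)+45 &&(\Lambda\ge2\nu).\label{upper}
\end{align}
\end{subequations}
For $\Lambda\ge4$ and $\nu\le\sqrt\Lambda$, these two bounds give
\begin{equation}
\mathcal E=\log\frac{g_0^2}{\kappa^2(2\bar n+1)}-2\log\log\frac{g_0}{\kappa}+O(1),
\label{main}
\end{equation}
where $O(1)$ is bounded by an absolute constant. We will also show that
\begin{equation}
L-24\le\mathcal E_{\rm obs}\le L+10\qquad(L\ge0).
\label{obs}
\end{equation}

Two standard bounds on the distillable entanglement $E_D$ will be needed. For a bipartite state $R$ with finite local entropies and any separable state $\zeta$,
\begin{equation}
I(R)\equiv S(R_A)-S(R)\le E_D(R)\le S(R\|\zeta),
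\label{tools}
\end{equation}
where $S(\cdot)$ and $S(\cdot\|\cdot)$ are the von Neumann entropy and the relative entropy. The left inequality is the hashing bound~\cite{Devetak2005}, and the right one is the relative-entropy bound~\cite{Vedral1998,Rains1999}. When there is a public classical record, both bounds hold after averaging over it.

We first separate the normal modes, as in Ref.~\cite{Liao2014}. Put $c=(b_1+b_2)/\sqrt2$, $b=(b_1-b_2)/\sqrt2$, and $g=g_0/\sqrt2$. In the single-photon subspace, $\sigma_z=a_1^\dagger a_1-a_2^\dagger a_2$ and $\sigma_x=a_1^\dagger a_2+a_2^\dagger a_1$ are Pauli operators. In the interaction picture of the free mirrors,
\begin{equation}
H_I=-g\left[(c+\sigma_zb)e^{-i\omega_Mt}+\text{H.c.}\right]-\xi\sigma_x+\Delta\sigma_z.
\label{HI}
\end{equation}
The two decay rates are equal, so the loss time is exponentially distributed whatever the controls. Until the photon disappears the evolution is unitary, and afterwards the mirrors do not change in this picture. The mode $c$ is simply displaced by
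\begin{equation}
\gamma(t)=(g/\omega_M)(e^{i\omega_Mt}-1),\qquad|\gamma(t)|^2\le2.
\end{equation}
Let $\Psi_t$ be the unitarily evolved state of the photon and the mode $b$, and let $\rho_t=\Tr_{\rm ph}\Psi_t$. Since $\tau\otimes\tau$ has the same form in the modes $b$ and $c$, the final state of the mirrors, averaged over all outcomes, is
\begin{equation}
R=\int\mu(dt)\,\rho_t\otimes D(\gamma(t))\tau D^\dagger(\gamma(t)).
\label{R}
\end{equation}
Here $D$ is the displacement operator. The measure $\mu$ has density $\kappa e^{-\kappa t}$ for $t<T$ and weight $e^{-\kappa T}$ at $T$.

The Heisenberg equation gives $|d\langle b^\dagger b\rangle/dt|\le2g\langle b^\dagger b\rangle^{1/2}$, and similarly for $b_j$. Hence, for all controls,
\begin{equation}
\langle b^\dagger b\rangle^{1/2}\le\sqrt{\bar n}+gt,\qquad
\langle b_j^\dagger b_j\rangle^{1/2}\le\sqrt{\bar n}+g_0t.
\label{energy}
\end{equation}
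Higher moments also grow at most polynomially, which justifies the operator manipulations below.

We now construct the protocol, which uses $\Delta=0$ and no measurement. The hopping is applied in short pulses, which we treat as instantaneous for the moment. A \emph{swap} is the pulse $e^{i\pi\sigma_x/2}$, and a \emph{split} is the pulse $e^{i\pi\sigma_x/4}$. A series of swaps replaces $\sigma_z$ in Eq.~(\ref{HI}) by $s(t)\sigma_z$, with $s(t)=\pm1$. This is a linear force. Apart from the displacement of $c$ and a global phase, an even number of swaps therefore produces exactly
\begin{align}
C(\beta)&=D_1(\sigma_z\beta)D_2(-\sigma_z\beta),\\
\beta&=\frac{ig_0}{2}\int s(t)e^{i\omega_Mt}dt.
\end{align}
In each mechanical period, take $s=1$ when $\omega_Mt$ is within $\theta_0$ of an angle $\theta$, and $s=-1$ otherwise. The period then contributes $2i(g_0/\omega_M)e^{i\theta}\sin\theta_0$ to $\beta$. Thus any $C(\beta)$ with $|\beta|\ge2$ can be realized in a time not exceeding
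\begin{equation}
\pi|\beta|/g_0+2\pi/\omega_M\le2\pi|\beta|/g_0.
\label{steptime}
\end{equation}

Let $\lambda^2=2\pi\lceil\nu\rceil$, so that $2\pi\nu\le\lambda^2\le4\pi\nu$, and let $\mathcal L=\lambda(\mathbb Z+i\mathbb Z)$. For $\beta,\beta'\in\mathcal L$ we have $\mathrm{Im}(\beta^*\beta')\in2\pi\mathbb Z$, and so $D(\beta)D(\beta')=D(\beta+\beta')$ without a phase. The $k$th step of the protocol is a split followed by $C(\beta_k)$, where
\begin{equation}
(\beta_1,\beta_2,\beta_3,\ldots)=\lambda\,(1,i,2,2i,4,4i,\ldots).
\end{equation}
Acting on the initial photon state $|1\rangle$, the first $K$ steps give
\begin{equation}
W|1\rangle=2^{-K/2}\sum_{\mathbf s}e^{i\phi_{\mathbf s}}|s_K\rangle\,D_1(\beta_{\mathbf s})D_2(-\beta_{\mathbf s}).
\label{W}
\end{equation}
Here $\mathbf s\in\{\pm1\}^K$ lists the values of $\sigma_z$ in the steps, the $\phi_{\mathbf s}$ are phases, and $\beta_{\mathbf s}=\sum_ks_k\beta_k$. The $2^K$ lattice points $\beta_{\mathbf s}$ are distinct. By Eq.~(\ref{steptime}), $K=2m$ steps take a time
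\begin{equation}
T_m\le4\pi\lambda\,2^m/g_0\le45\cdot2^m\sqrt\nu/g_0.
\label{Tm}
\end{equation}
After the last step we park the photon with a rapid train of equally spaced swaps. As the spacing tends to zero, the additional displacement $\beta$ vanishes at every fixed time. The mode $b$ is then frozen until the photon decays.

To bound the entanglement of these mixed states, we decode each mirror locally into a discrete register. The decoder is a coherent-state variant of the modular decomposition used for grid codes~\cite{Pantaleoni2020}. Define
\begin{equation}
(\mathcal V\psi)(\beta,w)=\pi^{-1/2}\langle w|D^\dagger(\beta)|\psi\rangle,
\end{equation}
where $\beta\in\mathcal L$, and $|w\rangle$ is a coherent state with $w$ in the square of side $\lambda$ centered at the origin. The translates of this square tile the plane, so $\mathcal V$ is an isometry. The decoder applies $\mathcal V$ and discards $w$. It turns each lattice displacement $D(\beta')$ into an exact shift of the register by $\beta'$. We call the two registers $A$ and $B$.

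The diagonal of a decoded state is the heterodyne distribution rounded to the lattice. Rounding to the nearest integer at most doubles the modulus of a number. Hence, for a mirror with mean phonon number $n$, the two integer coordinates have total second moment at most $4(n+1)/\lambda^2$. An integer variable with second moment $v$ has entropy at most $\frac12\log[2\pi e(v+1/12)]$~\cite{Cover}. It follows that the entropy of a register, and that of its diagonal part, obey
\begin{equation}
S_{\rm reg}\le\log\left[2+6(n+1)/\nu\right].
\label{Sreg}
\end{equation}

Consider first the runs in which the photon survives all $K$ steps. The displacement of $c$ commutes with $W$, so we may include it in the initial state. Let $\eta$ be the decoded form of this displaced initial state, averaged over the loss time, and let $\bar\eta$ be its diagonal part. Each mirror has $n\le\bar n+1$ in this state, and Eq.~(\ref{Sreg}) gives $S(\bar\eta)\le2\log14<8$. The decoded final state is the $AB$ marginal of
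\begin{equation}
\Omega=\tilde W\left(|1\rangle\langle1|\otimes\eta\right)\tilde W^\dagger,
\end{equation}
where the unitary $\tilde W$ is $W$ with shifts in place of displacements.

Let $\bar\Omega$ be the same state with $\bar\eta$ in place of $\eta$. For any basis state at the input, different paths $\mathbf s$ lead to orthogonal states of both registers. Therefore $\bar\Omega_A\le2^{-K}$. Monotonicity of the relative entropy gives $S(\Omega_A\|\bar\Omega_A)\le S(\eta\|\bar\eta)=S(\bar\eta)-S(\eta)$, so that
\begin{align}
S(\Omega_A)&=-\Tr(\Omega_A\log\bar\Omega_A)-S(\Omega_A\|\bar\Omega_A)\notag\\
&\ge K-8+S(\eta).
\end{align}
Tracing out the photon adds at most one bit of entropy, so $S(\Omega_{AB})\le S(\eta)+1$. The entropy of $\eta$ cancels, and
\begin{equation}
I(\Omega_{AB})\ge K-9.
\label{late}
\end{equation}

We next include the runs in which the photon is lost early. We may assume that the right-hand side of Eq.~(\ref{lower}) is positive, so that $L>25$. Choose $K=2m$ with $m=\lfloor L/2-\log(45L)\rfloor$. Then $K\ge L-2\log L-13$, and Eq.~(\ref{Tm}) gives $\kappa T_m\le1/L$. An early loss thus has probability $p\le1/L$. For these runs, subadditivity and Eqs.~(\ref{energy}) and (\ref{Sreg}) give
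\begin{equation}
I\ge-S_B\ge-\log\left(8+12\cdot2^L/L^2\right)\ge-L.
\end{equation}
Mixing two states lowers $I$ by at most one bit below its average. Since $9\le K\le L$, the unconditional decoded state satisfies
\begin{equation}
I\ge(1-p)(K-9)-pL-1\ge K-12.
\end{equation}
Decoding is a local operation, so the hashing bound yields Eq.~(\ref{lower}).

Instantaneous pulses are not essential. In the frame rotating with the hopping, finite pulses change the Hamiltonian only while they last, and only by a term linear in $b$ and $b^\dagger$. By Duhamel's formula and Eq.~(\ref{energy}), the state at each fixed time converges in trace norm as the pulses are shortened. Dominated convergence carries this over to $R$, and likewise for the limit of rapid parking. The registers have uniformly bounded second moments, and on such sets the entropy is continuous~\cite{Winter2016}. Hence Eq.~(\ref{lower}) holds for the supremum over bounded controls.

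We now turn to the upper bound. The idea is that pushing the mirrors out to a radius $u\Lambda$ in phase space costs an entropy of order $u\log\Lambda$, because the photon may be lost while it pushes. The gain is only $2\log(u\Lambda)$, so the best radius has $u\sim1/\log\Lambda$. We make this precise, for an arbitrary protocol, in five steps. Throughout, $\rho=\int\mu(dt)\rho_t$ and $z=\Lambda/\nu\ge2$.

(i) \emph{Reduction to one mode.} Let $V$ be the heterodyne isometry, $(V\psi)(\alpha)=\pi^{-1/2}\langle\alpha|\psi\rangle$, and let $Q(\alpha)=\langle\alpha|\rho|\alpha\rangle/\pi$. For a bounded function $q>0$ with $\int q\,d^2\alpha\le1$, put
\begin{equation}
\zeta_b=\int q(\alpha)|\alpha\rangle\langle\alpha|\,d^2\alpha=V^\dagger(\pi q)V.
\end{equation}
Let $\zeta_c$ be the thermal state with occupation $\bar n+2$. Then $\zeta=\zeta_b\otimes\zeta_c$ is a mixture of coherent states, and so it is separable between the mirrors. Normalizing it can only lower $S(R\|\zeta)$.

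Operator concavity of the logarithm gives $\log\zeta_b\ge V^\dagger\log(\pi q)V$. Write $S_{\rm th}(n)$ for the entropy of a thermal state. Since $|\gamma|^2\le2$, we have $-\Tr(R_c\log\zeta_c)\le S_{\rm th}(\bar n+2)$. Concavity of the conditional entropy, applied to Eq.~(\ref{R}), gives $S(R)\ge S(\rho)+S_{\rm th}(\bar n)$. Moreover, $S_{\rm th}(\bar n+2)-S_{\rm th}(\bar n)\le S_{\rm th}(2)<2.8$.

Conditioning on the final measurement raises the average relative entropy by the Holevo information of the outcomes. This is at most $\log3<1.6$, because the optical states span three dimensions. Altogether,
\begin{equation}
E_D\le-\int Q\log(\pi q)\,d^2\alpha-S(\rho)+4.4.
\label{onemode}
\end{equation}
This is a form of the known bound on nonclassicality by the Wehrl entropy minus the von Neumann entropy~\cite{Ferrari2023}.

The state $\Psi_t$ has largest eigenvalue $1/(\bar n+1)$. Hence $\rho_t$ and $\rho$ have no eigenvalue above $4/\nu$. Set $d=\nu z^{1/4}$, let $P$ project on the eigenvalues of $\rho$ that exceed $1/d$, and let $\delta=\Tr[\rho(1-P)]$. Then $P$ has rank at most $d$, and
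\begin{equation}
S(\rho)\ge\log\nu-2+\tfrac14\delta\log z.
\label{Srho}
\end{equation}

(ii) \emph{A continuity equation.} Write $b=X+iY$, with $[X,Y]=i/2$, and let $M_t=\Tr_{\rm ph}(\sigma_z\Psi_t)$, so that $-\rho_t\le M_t\le\rho_t$. The controls drop out of the partial trace, and
\begin{equation}
\dot\rho_t=2ig\,[X\cos\omega_Mt+Y\sin\omega_Mt,\,M_t].
\end{equation}
Integration by parts gives $\rho-\tau=\int_0^Te^{-\kappa t}\dot\rho_t\,dt$, that is,
\begin{equation}
\rho-\tau=i\sqrt2\Lambda\left([X,M_X]+[Y,M_Y]\right).
\label{cont}
\end{equation}
Here $M_X=\int_0^T\kappa e^{-\kappa t}\cos(\omega_Mt)M_t\,dt$, and $M_Y$ has the sine in place of the cosine. Both operators lie between $-\rho$ and $\rho$. We will repeatedly use the fact that $-\varrho\le N\le\varrho$ implies $N=\varrho^{1/2}J\varrho^{1/2}$ with $\|J\|\le1$. For any projector $G$, it follows that
\begin{equation}
\|N\|_1\le\Tr\varrho,\qquad\|GN\|_1^2\le\Tr(G\varrho)\Tr\varrho.
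\label{CS}
\end{equation}

Write $\alpha=x+iy$, regard $x$ and $y$ as commuting multiplication operators, and put $\tilde M=VMV^\dagger$. Equation~(\ref{cont}) has two consequences. First, $V^\dagger xV=X$ and $V^\dagger x^2V=X^2+1/4$ imply $\|xV-VX\|=1/2$, and similarly for $y$. Since $\|\rho-\tau\|_1\le2$, we obtain
\begin{equation}
\big\|[x,\tilde M_X]+[y,\tilde M_Y]\big\|_1\le\sqrt2/\Lambda+2\le3.
\label{comm}
\end{equation}
Second, $V^\dagger|y|V$ is a function of $Y$, namely $|Y|$ smoothed by a Gaussian, and its derivative is $V^\dagger\sgn(y)V$. Taking the trace of Eq.~(\ref{cont}) against it gives
\begin{equation}
\langle|y|\rangle_\rho=\langle|y|\rangle_\tau+\frac{\Lambda}{\sqrt2}\Tr\left[\sgn(y)\tilde M_X\right],
\label{flux}
\end{equation}
where the averages refer to the heterodyne distributions.

(iii) \emph{Strips and cells.} Set $\ell=z^{1/8}$ and $\epsilon=1/(\nu z^{1/2})$. Divide the plane into the strips $j\le y<j+1$, with $j\in\mathbb Z$, and divide each strip into cells of length $\ell$ along $x$. Let $p_j$ be the probability of strip $j$ under $Q$. Call a cell in this strip \emph{heavy} if its probability exceeds $\epsilon p_j$, and \emph{light} otherwise. A strip has at most $1/\epsilon$ heavy cells. Let $\delta_X$ be the total probability of the heavy cells of all strips.

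Let $\Pi_j$ project on the light cells of strip $j$, and define
\begin{equation}
N_j=\Pi_j\tilde M_X\Pi_j,\qquad\varrho_j=\Pi_jV\rho V^\dagger\Pi_j.
\end{equation}
Then $-\varrho_j\le N_j\le\varrho_j$ and $\Tr\varrho_j\le p_j$. The map $\sum_j\Pi_j(\cdot)\Pi_j$ does not increase the trace norm, and each $\Pi_j$ commutes with $x$ and $y$. On strip $j$ we have $|y-j-\frac12|\le\frac12$, so $\sum_j\|[y,\Pi_j\tilde M_Y\Pi_j]\|_1\le1$. Equation~(\ref{comm}) therefore implies
\begin{equation}
\sum_j\|[x,N_j]\|_1\le4.
\label{commj}
\end{equation}

(iv) \emph{The light cells carry little current.} The operator $N_j$ almost commutes with $x$ and is spread over many cells. We show that it therefore has little weight on any subspace of dimension $d$. Let $G_j$ project on the range of $\Pi_jVP$, which has dimension at most $d$. Since $(1-G_j)\Pi_jVP=0$, we have $\sum_j\Tr[(1-G_j)\varrho_j]\le\delta$. We decompose
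\begin{equation}
N_j=(1-G_j)N_j(1-G_j)+G_jN_j+(1-G_j)N_jG_j
\end{equation}
and use Eq.~(\ref{CS}) to obtain
\begin{equation}
\sum_j\|N_j\|_1\le\delta+2\sum_j\|G_jN_j\|_1.
\label{split}
\end{equation}
For $U_k=e^{ikx}$ with real $k$, we have $\|U_kN_jU_k^\dagger-N_j\|_1\le|k|\,\|[x,N_j]\|_1$. Equation~(\ref{CS}) then gives
\begin{equation}
\|G_jN_j\|_1\le\sqrt{p_j\Tr(G_jU_k\varrho_jU_k^\dagger)}+|k|\,\|[x,N_j]\|_1.
\label{GN}
\end{equation}

Let $f(x)=\sqrt{2/\ell}\cos(\pi x/\ell)$ for $|x|\le\ell/2$, and $f=0$ elsewhere. We average Eq.~(\ref{GN}) over $k$ with the probability density $|\hat f(k)|^2$, where $\hat f$ is the Fourier transform of $f$. Then $\overline{k^2}=\pi^2/\ell^2$, and
\begin{equation}
\overline{U_k\varrho_jU_k^\dagger}=\int dx_0\,f(x-x_0)\,\varrho_j\,f(x-x_0).
\end{equation}
Each window $f(x-x_0)$ meets at most two cells, on which $\varrho_j$ has trace at most $2\epsilon p_j$. Also, $\int dx_0\,f^2(x-x_0)=1$. The averaged operator thus has norm at most $2\epsilon p_j$, and its trace against $G_j$ is at most $2\epsilon dp_j$. Concavity of the square root and Eqs.~(\ref{commj})--(\ref{GN}) now give
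\begin{equation}
\sum_j\|N_j\|_1\le\delta+2\sqrt{2\epsilon d}+\frac{8\pi}{\ell}\le\delta+28z^{-1/8}.
\label{light}
\end{equation}

The sign of $y$ is constant on each strip. The trace in Eq.~(\ref{flux}) is therefore at most $\sum_j\|N_j\|_1+\delta_X$, where the last term bounds the contribution of the heavy cells. In addition, $\langle|y|\rangle_\tau\le\sqrt{\nu/2}\le\Lambda z^{-1/8}/\sqrt2$. Exchanging the roles of $x$ and $y$ defines $\delta_Y$ and bounds $\langle|x|\rangle_\rho$ in the same way. With $\delta'=\max(\delta_X,\delta_Y)$, we conclude that
\begin{align}
\langle|x|\rangle_\rho,\ \langle|y|\rangle_\rho&\le r\equiv\Lambda u/\sqrt2,\label{radius}\\
u&\equiv\delta+\delta'+29z^{-1/8}.
\end{align}

(v) \emph{Choice of the separable state.} By symmetry we may assume $\delta'=\delta_X$. In Eq.~(\ref{onemode}) we take $q=(q_1+q_2)/2$, with
\begin{equation}
q_1=\frac{e^{-(|x|+|y|)/r}}{4r^2},\qquad
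q_2=\frac{\epsilon}{\ell}\,\frac{e^{-|y|/r}}{2r}\,\mathbf 1_{\rm heavy}.
\end{equation}
The heavy cells of a strip have total length at most $\ell/\epsilon$, so $\int q\,d^2\alpha\le1$. On these cells $q_2/q_1\ge2r\epsilon/\ell=\sqrt2z^{3/8}u\ge z^{1/4}$. Using Eq.~(\ref{radius}), we find
\begin{align}
-\!\int Q\log(\pi q)\,d^2\alpha&\le\log\frac{8e^2r^2}{\pi}-\tfrac14\delta'\log z\notag\\
&\le2\log(\Lambda u)+3.3-\tfrac14\delta'\log z.
\end{align}
Together with Eqs.~(\ref{onemode}) and (\ref{Srho}), this gives
\begin{align}
E_D\le{}&L+\left(2\log u-\tfrac14u\log z\right)\notag\\
&+\tfrac{29}{4}z^{-1/8}\log z+9.7.
\end{align}
The expression in parentheses is largest at $u=8/\ln z$, where it is less than $4.2-2\log\log z$. The next term is at most $58/(e\ln2)<30.8$. This proves Eq.~(\ref{upper}), and with it Eq.~(\ref{main}).

It remains to treat the case of observed loss. Given that the photon disappears at time $t$, we apply Eq.~(\ref{onemode}) with $\rho_t$ in place of $\rho$. The remaining record is a measurement of the photon, and is already accounted for there. We take $q$ to be a Gaussian with mean square $\nu+g_0^2t^2$, which bounds $\langle|\alpha|^2\rangle$ by Eq.~(\ref{energy}). Since $S(\rho_t)\ge\log\nu-2$, the right-hand side is at most $\log(1+g_0^2t^2/\nu)+7.9$. Averaging with $\langle t^2\rangle\le2/\kappa^2$ and using concavity gives the upper bound in Eq.~(\ref{obs}).

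For the lower bound, we continue the doubling sequence indefinitely. Suppose that the photon is lost after $K$ complete steps. The record reveals the sign $s_{K+1}$, so the unfinished step is a known local displacement and can be undone. The two conditional states then average to the state after $K$ steps with the photon traced out. Since $I$ is convex, their decoded forms have $I\ge K-9$ on average, by Eq.~(\ref{late}). At time $t$, Eq.~(\ref{Tm}) gives $K\ge2\log[g_0t/(45\sqrt\nu)]-2$. Finally, $\langle\log\kappa t\rangle>-0.84$, so the average of $K-9$ is at least $L-24$. Finite pulses are handled as before, and Eq.~(\ref{obs}) follows.

We close with three remarks on the scope of these results.

(i) The constants above are not optimized, and Eq.~(\ref{lower}) becomes nontrivial only for $\Lambda$ of order $10^5$ and beyond. Equation~(\ref{main}) is thus a scaling law. At moderate coupling and $\bar n=0$, one can instead optimize exactly the fidelity $F$ of $R$ with the mechanical singlet $(|10\rangle-|01\rangle)/\sqrt2=|1\rangle_b|0\rangle_c$.

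Let $\sin^2\vartheta$ be the probability that the mode $b$ is not in its vacuum. The part of $H_I$ that leads out of this vacuum has norm $g$. The Mandelstam--Tamm argument~\cite{Mandelstam1945} then gives $\vartheta\le gt$. Averaging $\sin^2[\min(gt,\pi/2)]$ over the loss time, we obtain
\begin{equation}
F\le F_*=\frac{\Lambda^2\left(1+e^{-\pi/(\sqrt2\Lambda)}\right)}{1+2\Lambda^2}.
\end{equation}
This bound is attained in the rotating-wave limit $\omega_M/g_0\to\infty$ used in Ref.~\cite{Liao2014}. Short pulses of $\xi$ and $\Delta$ first place the photon in the state $\sigma_x=-1$. One then holds $2\xi=\omega_M$ for a time $\pi/(2g)$, and switches the hopping off. During the resonance, $\rho_t=\cos^2(gt)|0\rangle\langle0|+\sin^2(gt)|1\rangle\langle1|$. The final state is a mixture of the singlet and the vacuum, with concurrence $F_*$. At $\Lambda=2$ this is about $0.59$, with loss included and nothing measured. It already exceeds the lossless value $1/2$ of Ref.~\cite{Liao2014}, and it tends to one as $\Lambda$ grows.

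(ii) Ground-state cooling is not required. By Eq.~(\ref{lower}), large entanglement is possible whenever $2\bar n+1$ is sufficiently small compared with $\Lambda^2$, and each doubling of $2\bar n+1$ costs about one ebit. Since $\mathcal E\le\mathcal E_{\rm obs}$, the leading term $L$ is optimal throughout this range. For $\nu>\sqrt\Lambda$ we do not claim that the double-logarithmic term is sharp.

(iii) We have neglected mechanical damping and placed no common ceiling on the hopping rate. Limiting the hopping rate would leave the upper bounds intact, but could prevent their attainment. The proof of Eq.~(\ref{upper}) also uses the fact that the two mirrors are identical, so that the controls do not act on the mode $c$. We do not know whether unequal mirrors can avoid the double logarithm.

To summarize, one photon hopping between two lossy optomechanical cavities can create arbitrarily many distillable ebits between their mirrors as $g_0/\kappa$ grows. It needs neither detection nor ground-state mirrors to do so. At fixed temperature the optimum is $2\log(g_0/\kappa)-2\log\log(g_0/\kappa)+O(1)$ ebits. A sequence of hopping pulses attains this value, and a continuity equation for the mechanical state shows that no other control of the hopping and the detuning exceeds it. Observing the lost photon recovers the double-logarithmic term and, up to a constant, nothing more.

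\end{document}
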